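\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=16cm,textheight=22cm,hmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Te}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\Ordo}{\mathrm{O}}
\newcommand{\bform}{\mathbf{b}}
\newcommand{\Cop}{\mathbf{C}}
\newcommand{\Bop}{B_{\mathrm{oper}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}
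\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title[Exponential means of operator symbols]{Exponential means of operator symbols of Dirichlet type and the dimension of quasicircles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x_1,x_2,\ldots$ and $y_1,y_2,\ldots$ be orthonormal systems in a complex Hilbert space, and put $f(z)=\sum_{j,k}(jk)^{-1/2}\langle x_j,y_k\rangle z^{j+k}$. We prove that
\[
\frac1{2\pi}\int_0^{2\pi}\big|\e^{tf(r\e^{\imag\theta})}\big|\,\diff\theta
\le(1-r^2)^{1-\sqrt{1+|t|^2}},\qquad t\in\C,\quad 0\le r<1.
\]
These functions are the analytic correlations of two copies of the Gaussian analytic function of the Dirichlet space, and they include the logarithmic derivatives of exterior conformal maps. At $t=0$ the inequality gives the bound $2$ of Hedenmalm and Shimorin for the asymptotic variance. In full, it extends Makarov's law of the iterated logarithm to the mock-Bloch space and bounds the dimension of the sets of fast growth. The exponent has the correct order at both ends: the optimal one is at least $0.43|t|^2$ for small $t$, and it exceeds $|t|-1$ by an amount comparable to $1/|t|$ for large $t$. Hence Brennan's conjecture, recently proved for conformal maps, fails for general contractions at every exponent.

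There are two geometric consequences. A quasicircle with Grunsky norm $\kappa$ has finite Hausdorff measure in dimension $(1-\kappa^2)^{-1/2}$, while Smirnov's bound is false with $\kappa$ in place of the dilatation. A circle homeomorphism which multiplies the Dirichlet energy by at most $K$ changes $\arcosh(1/\dim E)$ by at most $\log K$, for every set $E$ of positive dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notation}
The unit disk, the unit circle and the exterior disk are denoted by $\D$, $\Te$ and $\D_e$. Arc length $\diff s$ and area $\diff A$ are normalized so that $\Te$ and $\D$ have mass $1$, and $|I|$ is the normalized length of an arc $I$. Hausdorff dimension is written $\dim$. The inner product of $\ell^2=\ell^2(\Z_+)$ is linear in the first variable. Throughout,
\[
L(r):=\log\frac1{1-r^2},\qquad 0\le r<1.
\]

\subsection{Analytic correlations and Dirichlet symbols}
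The Gaussian analytic function of the Dirichlet space is $\Phi(z)=\sum_{j\ge1}\alpha_jj^{-1/2}z^j$, with independent standard complex Gaussian coefficients $\alpha_j$. Let $\Psi$ be another copy, with coefficients $\tilde\alpha_j$, jointly Gaussian with the first. The \emph{analytic correlation} $f(z)=\expect\Phi(z)\Psi(z)$ has the expansion
\begin{equation}
f(z)=\sum_{j,k=1}^{+\infty}\frac{a_{jk}}{\sqrt{jk}}\,z^{j+k},\qquad z\in\D,
\label{eq-symbol}
\end{equation}
where $a_{jk}=\expect\alpha_j\tilde\alpha_k$. Hedenmalm and Shimorin \cite{HS} identified these functions with the diagonal restrictions of the Dirichlet symbols of contractions on $L^2(\D)$. In matrix terms, the only constraint on $(a_{jk})$ is that its norm is at most $1$.

\begin{defn}
A \emph{contractive symbol} is a function of the form \eqref{eq-symbol}, where $(a_{jk})$ is a contraction on $\ell^2$.
\end{defn}

Up to a factor $z^2$, the multiples of such functions make up the \emph{mock-Bloch space} of \cite{HS}, which is strictly larger than the Bloch space. A contractive symbol satisfies $|f(z)|\le L(|z|)$. The main theorem of \cite{HS} is the much smaller mean square bound
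\begin{equation}
\int_\Te|f(r\zeta)|^2\diff s(\zeta)\le 2r^2L(r)+r^2.
\label{eq-HS}
\end{equation}
An example of Chase, presented in \cite{HS}, shows that the number $2$ cannot be lowered to $1.72$.

\subsection{Symbols of Grunsky operators}
The motivation for \eqref{eq-HS} comes from conformal mapping. Let $\Sigma$ be the class of univalent functions $\psi(\xi)=\xi+\Ordo(1)$ on $\D_e$. The \emph{Grunsky matrix} of $\psi\in\Sigma$ is defined, up to an immaterial sign, by
\begin{equation}
\log\frac{\psi(1/z)-\psi(1/w)}{1/z-1/w}=\sum_{j,k=1}^{+\infty}\frac{a_{jk}}{\sqrt{jk}}\,z^jw^k,\qquad z,w\in\D.
\label{eq-Grunsky}
\end{equation}
Its norm $\kappa=\kappa(\psi)$ is the \emph{Grunsky norm}, and the Grunsky inequalities say that $\kappa\le1$. Taking $w=z$, we see that $\log\psi'(1/z)$ is $\kappa$ times a contractive symbol. What is wanted in conformal mapping is control of the whole \emph{integral means spectrum}
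\[
\beta_f(t):=\limsup_{r\to1^-}\frac1{L(r)}\log\int_\Te\big|\e^{tf(r\zeta)}\big|\diff s(\zeta),\qquad t\in\C,
\]
of which the variance reflects only the behavior at $t=0$.

The picture for conformal maps changed in 2026. Brennan's conjecture was proved in \cite{OAI}. Binder, Ivrii, Prause and Smirnov \cite{BIPS} then obtained the bound $t^2/4$ on $[-2,2]$ for the spectrum of a bounded conformal map, and with it the bound $|t|-1$ for real $|t|\ge2$. Hedenmalm \cite{Hed26} showed that the maximal asymptotic variance is less than $1$, which settles a question from \cite{HS}. These proofs count critical points of potentials built from the map. They use injectivity directly, and the Grunsky operator plays no part in them.

This leaves open what the operator itself controls. As far as we know, the estimates available for general contractions, in \cite{HS} and in the later work of Debnath and Hedenmalm \cite{DH}, do not go beyond mean squares. Makarov's estimates \cite{Mak} are for Bloch functions, and so do not apply.

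\subsection{The fundamental exponential estimate}
Our main result bounds all exponential means, at every radius and with no constant in front.

\begin{thm}
\label{thm-main}
Let $f$ be a contractive symbol. Then
\[
\int_\Te\big|\e^{tf(r\zeta)}\big|\diff s(\zeta)\le(1-r^2)^{1-\sqrt{1+|t|^2}},\qquad t\in\C,\quad0\le r<1.
\]
\end{thm}

The terms of second order in $t$ give $\int_\Te|f(r\zeta)|^2\diff s\le2L(r)$, with the same leading term as \eqref{eq-HS}. The full estimate shows that the basic facts of Makarov's theory hold in the mock-Bloch space.

\begin{cor}
\label{cor-Makarov}
Let $f$ be a contractive symbol.

\noindent{\rm(a)} For $0\le a<\frac12$ and $0<r<1$,
\[
\int_\Te\exp\bigg(a\frac{|f(r\zeta)|^2}{L(r)}\bigg)\diff s(\zeta)\le\frac1{1-2a}.
\]

\noindent{\rm(b)} For almost every $\zeta\in\Te$,
\[
\limsup_{r\to1^-}\frac{|f(r\zeta)|}{\sqrt{L(r)\log\log L(r)}}\le\sqrt2.
\]

\noindent{\rm(c)} For $0<\alpha\le1$,
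\[
\dim\Big\{\zeta\in\Te:\ \limsup_{r\to1^-}\frac{|f(r\zeta)|}{L(r)}\ge\alpha\Big\}\le\sqrt{1-\alpha^2}.
\]
\end{cor}

Part (a) is an operator counterpart of Hedenmalm's tail estimate for Bergman projections of bounded functions \cite{Hed17}.

\begin{rem}
Theorem \ref{thm-main} also bears on the question in \cite{HS} about pairs of random matrices. Let $M,M'$ be Haar distributed $n\times n$ unitary matrices, coupled in any way. The variables $j^{-1/2}\operatorname{tr}M^j$ are orthogonal and have norm at most $1$ \cite{DE}. Hence the theorem applies to $f(z)=\expect\big[\log\det(I-zM)\log\det(I-zM')\big]$, for every $n$.
\end{rem}

\subsection{The universal spectrum of contractions}
Let $\Bop(t)$ be the supremum of $\beta_f(t)$ over all contractive symbols. It depends only on $|t|$, and Theorem \ref{thm-main} gives
\[
\Bop(t)\le\sqrt{1+|t|^2}-1.
\]
We do not determine $\Bop$ exactly, but this bound has the right shape at both ends.

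\begin{thm}
\label{thm-spectrum}
{\rm(a)} For all sufficiently small $|t|$, we have $0.43|t|^2\le\Bop(t)\le0.5|t|^2$.

\noindent{\rm(b)} There is an absolute constant $c>0$ such that
\[
|t|-1+\frac{c}{|t|}\le\Bop(t)\le|t|-1+\frac1{2|t|},\qquad|t|\ge1.
\]
The lower bounds are obtained with symmetric matrices.
\end{thm}

Long before Brennan's conjecture was proved, Carleson and Makarov \cite{CM} showed that the universal spectrum of conformal maps equals $|t|-1$ for large negative $t$. By (b), even this statement fails for symmetric contractions. So neither result follows from the symmetry and contractivity of the Grunsky matrix alone.

\subsection{Quasicircles and the Grunsky norm}
The Grunsky norm is less than $1$ exactly when $\psi$ extends quasiconformally to the plane, in which case $\gamma=\psi(\Te)$ is a quasicircle; see \cite[Chapter 9]{Pom1} or \cite{SS}. Then $1/\kappa$ is the least Fredholm eigenvalue of $\gamma$ \cite{Sch}, a quantity defined by the double layer potential of the curve.

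\begin{thm}
\label{thm-curve}
Let $\psi\in\Sigma$ have Grunsky norm $\kappa$. Then
\[
\int_\Te\big|\psi'(\zeta/r)^t\big|\diff s(\zeta)\le(1-r^2)^{1-\sqrt{1+\kappa^2|t|^2}},\qquad t\in\C,\quad0<r<1.
\]
If $\kappa<1$, the curve $\gamma=\psi(\Te)$ has finite $p$-dimensional Hausdorff measure for $p=(1-\kappa^2)^{-1/2}$. Moreover, if $\kappa_e\le\kappa<1$ is the essential norm of the Grunsky matrix, then
\[
\dim\gamma\le\frac1{\sqrt{1-\kappa_e^2}}.
\]
\end{thm}

For $\kappa=1$ the exponent is weaker than that of \cite{BIPS}, although at $t=1$ its value $\sqrt2-1$ is below the bound $0.46$ obtained by area methods in \cite{HS05}. The point of the theorem is the dependence on $\kappa$. If $\psi$ has a $k$-quasiconformal extension, then $\kappa\le k$, and Smirnov's theorem \cite{Smi} gives $\dim\gamma\le1+\frac14k^2+\Ordo(k^4)$; see \cite{Ivr} for a refinement. For small $\kappa$, the Ahlfors--Weill extension has $k\le3\kappa$, which leads to $1+\frac94\kappa^2+\Ordo(\kappa^4)$. Theorem \ref{thm-curve} gives $1+\frac12\kappa^2+\Ordo(\kappa^4)$. The coefficient cannot be brought down to Smirnov's $\frac14$.

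\begin{prop}
\label{prop-example}
There are maps $\psi\in\Sigma$ with arbitrarily small Grunsky norm $\kappa>0$ such that $\dim\psi(\Te)\ge1+0.26\kappa^2$.
\end{prop}

\subsection{Circle homeomorphisms and the Dirichlet energy}
For a real function $u$ on $\Te$, let $\mathcal E(u)$ be the Dirichlet integral of its harmonic extension. Composition with a sense-preserving homeomorphism $\eta$ of $\Te$ is bounded for this energy exactly when $\eta$ is quasisymmetric \cite{NS}. The norm of the composition operator measures the distance from $\eta$ to the identity in the Siegel disk of Nag and Sullivan. It controls the distortion of dimension as follows.

\begin{thm}
\label{thm-homeo}
Let $\eta$ be a sense-preserving quasisymmetric homeomorphism of $\Te$ such that $\mathcal E(u\circ\eta)\le K\mathcal E(u)$ for all $u$ of finite energy. Then for every $E\subset\Te$ with $\dim E>0$,
\[
\bigg|\arcosh\frac1{\dim\eta(E)}-\arcosh\frac1{\dim E}\bigg|\le\log K.
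\]
In particular, a set of dimension $1$ is mapped to a set of dimension at least $2K/(K^2+1)$.
\end{thm}

The closest earlier result is due to Prause and Smirnov \cite{PS}. It assumes that $\eta$ has a $K$-quasiconformal extension, which implies our hypothesis, and it gives the stronger conclusion that $2\arcosh\big((\dim E)^{-1/2}\big)$ changes by at most $\log K$. As $\dim E\to0$, both theorems allow distortion by the same factor $K$.

\subsection{A comment on the method}
We test $f$ against a probability density $h$ on $\Te$, and use the distribution function of $h$ as a new variable on the circle. In that variable, a bilinear form pairs positive frequencies with negative ones. The loss of holomorphy caused by the change of variable turns out to be at most the entropy of $h$, and this gives the theorem. Duality with entropy was used for Bergman projections in \cite{Hed17}. The chord inequality \eqref{eq-chord} below is a simple case of L\"uk\H o's theorem \cite{Luk}. The invariance of $\int u\,\diff v$ under changes of variable, which lies behind Lemma \ref{lem-area}, is also the starting point of \cite{NS}.

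\section{Proof of the fundamental estimate}

\subsection{Symbols as bilinear forms}
Put $v(z):=(j^{-1/2}z^j)_{j\ge1}\in\ell^2$, so that
\[
\langle v(z),v(w)\rangle=\log\frac1{1-z\bar w},\qquad\|v(z)\|^2=L(|z|).
\]
The contractive symbols are exactly the functions
\begin{equation}
f(z)=\bform(v(z),v(z)),
\label{eq-bilinear}
\end{equation}
where $\bform$ is a complex bilinear form on $\ell^2$ with $|\bform(x,y)|\le\|x\|\|y\|$. Since
\[
\|v(z)-v(w)\|^2=\log\frac{|1-z\bar w|^2}{(1-|z|^2)(1-|w|^2)},
\]
it follows that for $z,w$ at bounded hyperbolic distance from each other,
\begin{equation}
f(z)-f(w)=\Ordo\big(1+\sqrt{L(|z|)}\big).
\label{eq-osc}
\end{equation}

\subsection{The change of variable}
Let $h$ be a smooth positive function on $\Te$ with $\int_\Te h\,\diff s=1$, and put
\[
\Ent(h):=\int_\Te h\log h\,\diff s,\qquad
\phi(\e^{\imag\theta}):=\exp\bigg(\imag\int_0^\theta h(\e^{\imag\vartheta})\diff\vartheta\bigg).
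\]
Then $\phi$ is a diffeomorphism of $\Te$ which carries $h\,\diff s$ to $\diff s$.

\begin{lem}
\label{lem-chord}
For $\omega\in\Te\setminus\{1\}$,
\[
\int_\Te\log|\phi(\omega\xi)-\phi(\xi)|\,h(\xi)\diff s(\xi)\le\log|\omega-1|+\Ent(h).
\]
\end{lem}

\begin{proof}
Write $\omega=\e^{\imag\tau}$ with $0<\tau<2\pi$. The function $\Theta(\theta)=\int_\theta^{\theta+\tau}h(\e^{\imag\vartheta})\diff\vartheta$ takes values in $(0,2\pi)$ and has mean $\tau$. Also, $|\phi(\omega\e^{\imag\theta})-\phi(\e^{\imag\theta})|=2\sin(\Theta(\theta)/2)$. As the sine is concave on $[0,\pi]$,
\begin{equation}
\int_\Te|\phi(\omega\xi)-\phi(\xi)|\diff s(\xi)\le2\sin\frac\tau2=|\omega-1|.
\label{eq-chord}
\end{equation}
Jensen's inequality for the probability measure $h\,\diff s$ now gives
\[
\int_\Te\log\frac{|\phi(\omega\xi)-\phi(\xi)|}{h(\xi)}\,h(\xi)\diff s(\xi)
\le\log\int_\Te|\phi(\omega\xi)-\phi(\xi)|\diff s(\xi)\le\log|\omega-1|.\qedhere
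\]
\end{proof}

Fix $0<r<1$, put $u(\zeta):=v(r\zeta)$, and define
\[
V_n:=\int_\Te u\,\phi^{-n}h\,\diff s\in\ell^2,\qquad n\in\Z,
\]
where $\phi^{-n}$ means $(1/\phi)^n$. These are the Fourier coefficients of the smooth $\ell^2$-valued function $u$ in the variable $\phi$. They decay rapidly, and
\begin{equation}
u=\sum_{n\in\Z}V_n\phi^n,\qquad\sum_{n\in\Z}\|V_n\|^2=\int_\Te\|u\|^2h\,\diff s=L(r).
\label{eq-Parseval}
\end{equation}
When $h\equiv1$, only positive frequencies occur. The next lemma says how much of this survives in general.

\begin{lem}
\label{lem-area}
We have
\[
S:=\sum_{n\ne0}\sgn(n)\|V_n\|^2\ge L(r)-\Ent(h).
\]
\end{lem}

\begin{proof}
Let $D=-\imag\,\diff/\diff\theta$. Since $D\phi=h\phi$, integration by parts gives $nV_n=\int_\Te(Du)\phi^{-n}\diff s$. Hence
\[
S=\sum_{n\ne0}\frac{\langle nV_n,V_n\rangle}{|n|}
=\sum_{n\ne0}\frac1{|n|}\int_\Te\int_\Te\langle Du(\zeta),u(\xi)\rangle
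\bigg(\frac{\phi(\xi)}{\phi(\zeta)}\bigg)^nh(\xi)\diff s(\xi)\diff s(\zeta).
\]
The series $\sum_{n\ne0}\omega^n/|n|$ converges in $L^2(\Te)$ to $-2\log|1-\omega|$, so we may sum under the integral sign. Moreover,
\[
2\re\langle Du(\zeta),u(\xi)\rangle=2\re\sum_{j\ge1}(r^2\zeta\bar\xi)^j=P(\zeta\bar\xi)-1,
\qquad P(\omega):=\frac{1-r^4}{|1-r^2\omega|^2}.
\]
As $S$ is real, we obtain
\[
S=\int_\Te\int_\Te\big(P(\zeta\bar\xi)-1\big)\log\frac1{|\phi(\zeta)-\phi(\xi)|}\,h(\xi)\diff s(\xi)\diff s(\zeta).
\]
The term $-1$ contributes nothing. Indeed, $\phi$ carries $h\,\diff s$ to $\diff s$, whose logarithmic potential vanishes on $\Te$. We substitute $\zeta=\omega\xi$ and apply Lemma \ref{lem-chord}. Since $P$ is positive with mean $1$,
\[
S\ge\int_\Te P(\omega)\log\frac1{|1-\omega|}\diff s(\omega)-\Ent(h).
\]
The last integral is the Poisson integral of $-\log|1-\omega|$ at the point $r^2$, which equals $L(r)$.
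\end{proof}

\subsection{From entropy to exponential means}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We may assume that $r>0$. By \eqref{eq-bilinear} and \eqref{eq-Parseval},
\[
\int_\Te f(r\zeta)h(\zeta)\diff s(\zeta)=\sum_{n\in\Z}\bform(V_n,V_{-n}).
\]
Put $\lambda=\sqrt{1+|t|^2}$. Then $|t|\le\lambda$ and $|t|^2=(\lambda-1)(\lambda+1)$, so that
\begin{multline*}
|t|\,\bigg|\int_\Te f(r\zeta)h(\zeta)\diff s(\zeta)\bigg|
\le|t|\,\|V_0\|^2+\sum_{n\ge1}2|t|\,\|V_n\|\|V_{-n}\|
\\
\le\lambda\|V_0\|^2+\sum_{n\ge1}\big((\lambda-1)\|V_n\|^2+(\lambda+1)\|V_{-n}\|^2\big)=\lambda L(r)-S.
\end{multline*}
By Lemma \ref{lem-area},
\begin{equation}
|t|\,\bigg|\int_\Te f(r\zeta)h(\zeta)\diff s(\zeta)\bigg|\le(\lambda-1)L(r)+\Ent(h).
\label{eq-entropy}
\end{equation}
Let $Z=\int_\Te|\e^{tf(r\zeta)}|\diff s(\zeta)$, and choose $h(\zeta)=|\e^{tf(r\zeta)}|/Z$. Then
\[
\Ent(h)=\re\bigg(t\int_\Te f(r\zeta)h(\zeta)\diff s(\zeta)\bigg)-\log Z,
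\]
and \eqref{eq-entropy} gives $\log Z\le(\lambda-1)L(r)$.
\end{proof}

\begin{rem}
Optimizing \eqref{eq-entropy} over $t$ and $f$, we get a statement about the Hankel forms on the Dirichlet space considered in \cite{ARSW}. If $\Ent(h)\le L(r)$, then the matrix $\big(r^{j+k}\hat h(j+k)/\sqrt{jk}\big)_{j,k\ge1}$ has trace norm at most $\sqrt{\Ent(h)\,(2L(r)-\Ent(h))}$.
\end{rem}

\section{Boundary behavior of contractive symbols}

\subsection{A discrete form of the estimate}
For $n\ge1$, let $\mathcal I_n$ be the family of dyadic arcs with $|I|=2^{-n}$, and define $r_n$ by $1-r_n^2=2^{-n}$. For $I\in\mathcal I_n$, let $z_I$ be $r_n$ times the midpoint of $I$.

\begin{lem}
\label{lem-discrete}
For a contractive symbol $f$ and $t\in\C$,
\[
\sum_{I\in\mathcal I_n}\big|\e^{tf(z_I)}\big|\le C\,2^{n\sqrt{1+|t|^2}},
\]
where $C$ depends only on $|t|$.
\end{lem}

\begin{proof}
The function $|\e^{tf}|$ is subharmonic, so its value at $z_I$ is at most its Poisson integral over the circle of radius $r_{n+1}$. Put $N=2^n$ and $\rho=r_n/r_{n+1}$, so that $\rho^N\le\e^{-1/4}$. The sum of the Poisson kernels of $N$ equally spaced points of modulus $\rho$ is at most $N(1+\rho^N)/(1-\rho^N)=\Ordo(N)$. It remains to apply Theorem \ref{thm-main} with $r=r_{n+1}$.
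\end{proof}

\subsection{Tails, the iterated logarithm, and exceptional sets}

\begin{proof}[Proof of Corollary \ref{cor-Makarov}]
(a) By Theorem \ref{thm-main}, $\int_\Te|\e^{tf(r\zeta)}|\diff s\le\e^{|t|^2L(r)/2}$. Take the expectation, with $t$ a symmetric complex Gaussian variable such that $\expect|t|^2=4a/L(r)$. The two sides become the two sides of (a).

(b) The radial maximal theorem in $H^1$, applied to $\e^{tf(rz)}$, gives
\[
\int_\Te\sup_{0\le\rho\le r}\big|\e^{tf(\rho\zeta)}\big|\diff s(\zeta)\le C\e^{|t|^2L(r)/2}.
\]
Let $\omega\in\Te$ and $x>0$, and take $t=\omega x/L(r)$. Then the set where $\sup_{\rho\le r}\re(\omega f(\rho\zeta))\ge x$ has measure at most $C\e^{-x^2/(2L(r))}$. Fix $q>1$, and use this with $L(r)=q^n$ and $x^2=2q^{n+1}\log n$. The measures are at most $Cn^{-q}$. By the Borel--Cantelli lemma,
\[
\limsup_{r\to1^-}\frac{\re(\omega f(r\zeta))}{\sqrt{L(r)\log\log L(r)}}\le q\sqrt2
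\]
almost everywhere. Now let $q\to1$, and let $\omega$ run through finer and finer finite subsets of $\Te$.

(c) Fix $0<\alpha'<\alpha$, and a sufficiently fine finite set $\Omega\subset\Te$. By \eqref{eq-osc}, each point of the set in (c) belongs to infinitely many dyadic arcs $I$ such that $\re(\omega f(z_I))\ge\alpha'\log(1/|I|)$ for some $\omega\in\Omega$. Lemma \ref{lem-discrete} with $t=\omega\alpha'/\sqrt{1-\alpha'^2}$ shows that $\mathcal I_n$ contains only $\Ordo(2^{n\sqrt{1-\alpha'^2}})$ such arcs. So the set has dimension at most $\sqrt{1-\alpha'^2}$, and we let $\alpha'\to\alpha$.
\end{proof}

\section{Lower bounds for the spectrum}

The upper bounds in Theorem \ref{thm-spectrum} follow from Theorem \ref{thm-main}. For the lower bounds we may take $t>0$.

\subsection{Small exponents}

\begin{proof}[Proof of Theorem \ref{thm-spectrum}(a)]
Chase's construction \cite[Section 8]{HS} gives a symmetric permutation matrix whose symbol is $f(z)=\sum_{m\ge1}c_mz^{29^m}$, where $c_m>0$, $c_m\to c_\infty$, and $c_\infty^2/\log29>1.72$. We use Rohde's argument for lacunary series; see \cite[Chapter 8]{Pom2}. For $x\ge0$, the function $\e^{x\cos\theta}$ has nonnegative Fourier coefficients, and its mean is $I_0(x)=1+\frac14x^2+\cdots$. Therefore
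\[
\int_\Te\big|\e^{tf(r\zeta)}\big|\diff s(\zeta)\ge\prod_{m\ge1}I_0\big(tc_mr^{29^m}\big).
\]
It follows that $\beta_f(t)\ge\log I_0(c_\infty t)/\log29$, which exceeds $0.43t^2$ for small $t>0$.
\end{proof}

\subsection{A contraction built on a binary tree}
Let $\Lambda$ be a large parameter, and put $\varepsilon=\e^{-\Lambda}$. The implied constants in this subsection are absolute. For a finite word $\sigma=\sigma_1\cdots\sigma_n$ in the letters $0,1$, let $|\sigma|=n$ and
\[
z_\sigma:=(1-\varepsilon^n)^{1/2}\exp\bigg(\imag\sum_{m=1}^n\sigma_m\varepsilon^{m-1}\bigg).
\]
The empty word corresponds to the origin. We write $\sigma^-$ for $\sigma$ with its last letter removed, and $\sigma\wedge\tau$ for the longest common initial segment of two words.

\begin{lem}
\label{lem-tree}
There is an absolute constant $C_0>0$ with the following property. For all large $\Lambda$, there is a contractive symbol $f$ with symmetric matrix such that
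\[
\re f(z_\sigma)\ge|\sigma|\bigg(\Lambda-\frac{C_0}\Lambda\bigg)\qquad\text{for all words }\sigma.
\]
\end{lem}

\begin{proof}
In general, $|1-z\bar w|\asymp(1-|z|^2)+(1-|w|^2)+|\arg z-\arg w|$ when the arguments differ by at most $\pi$. From this and the definition,
\begin{equation}
|1-z_\sigma\bar z_\tau|\asymp\varepsilon^{|\sigma\wedge\tau|},\qquad|z_\tau-z_{\tau^-}|\le2\varepsilon^{|\tau|-1}.
\label{eq-tree}
\end{equation}
Let $W$ be the set of nonempty words, and put $x_\sigma=v(z_\sigma)-v(z_{\sigma^-})$ for $\sigma\in W$. By \eqref{eq-tree}, $\langle v(z_\sigma),v(z_\tau)\rangle=\Lambda|\sigma\wedge\tau|+\Ordo(1)$. Taking differences in both variables, we get
\[
\langle x_\sigma,x_\tau\rangle=\Lambda\delta_{\sigma\tau}+\Ordo(1).
\]
Next, let $m=|\sigma\wedge\tau|$, and let $d=|\sigma|+|\tau|-2m$ be the distance in the tree. Suppose that $d\ge3$ and, say, $|\tau|\ge|\sigma|$. Then $|\tau|-m\ge\max\{2,d/2\}$. For $z=z_\sigma$ and for $z=z_{\sigma^-}$, \eqref{eq-tree} gives
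\[
\langle v(z),x_\tau\rangle=\log\frac{1-z\bar z_{\tau^-}}{1-z\bar z_\tau}=\Ordo(\varepsilon^{|\tau|-1-m}).
\]
Hence $\langle x_\sigma,x_\tau\rangle=\Ordo(\varepsilon^{d/2-1})$. At most $3^d$ words lie at distance $d$ from a given one. So the Hermitian matrix $(\langle x_\sigma,x_\tau\rangle-\Lambda\delta_{\sigma\tau})$ has absolute row sums bounded by an absolute constant $C_1>0$.

By Schur's test, the map $X:\ell^2(W)\to\ell^2$ which sends the basis vector of $\sigma$ to $x_\sigma$ is bounded, with $\|X^*X-\Lambda I\|\le C_1$. For $\Lambda>C_1$, we may write $X=UR$, where $U$ is an isometry and $R=(X^*X)^{1/2}$. Then
\[
\|R-\sqrt\Lambda\,I\|\le C_1/\sqrt\Lambda.
\]
Let $f$ be the symbol of the symmetric contractive form
\[
\bform(x,y)=\sum_{\tau\in W}(U^*x)_\tau(U^*y)_\tau.
\]
If $|\sigma|=n$, let $\chi\in\ell^2(W)$ be the indicator of the $n$ nonempty initial segments of $\sigma$. Then $v(z_\sigma)=X\chi$ and $U^*v(z_\sigma)=R\chi$. Consequently,
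\[
\re f(z_\sigma)=\re\sum_\tau(R\chi)_\tau^2=\|R\chi\|^2-2\|\im R\chi\|^2,
\]
where the imaginary part is taken coordinatewise. The first term equals $\|v(z_\sigma)\|^2=n\Lambda$. Since $\chi$ is real,
\[
\|\im R\chi\|\le\|(R-\sqrt\Lambda\,I)\chi\|\le C_1\sqrt{n/\Lambda}.
\]
The lemma follows, with $C_0=2C_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-spectrum}(b)]
Take $f$ from Lemma \ref{lem-tree}. The $2^n$ points $z_\sigma$ with $|\sigma|=n$ lie on the circle with $L(r)=n\Lambda$. The arcs of that circle of angular length $\varepsilon^n$ centered at these points are disjoint. By \eqref{eq-osc}, $f$ varies by $\Ordo(\sqrt{n\Lambda})$ on each of them. Hence
\[
\beta_f(t)\ge t-1+\frac{\log2}\Lambda-\frac{C_0t}{\Lambda^2}.
\]
For $t\ge t_0$, with $t_0$ a large absolute constant, we may choose $\Lambda=2C_0t/\log2$. This gives $\beta_f(t)\ge t-1+(\log2)^2/(4C_0t)$. Finally, the bound $|f(z)|\le L(|z|)$ shows that $\beta_f(t)-t$ is nonincreasing for $t>0$. So the symbol chosen for $t_0$ also covers $1\le t\le t_0$, with a smaller constant $c$.
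\end{proof}

\section{The dimension of quasicircles}

\subsection{The upper bound}
If $\psi\in\Sigma$ has $\kappa<1$, it extends to a quasiconformal, hence quasisymmetric, map of the plane. For a dyadic arc $I$, put $\gamma_I=\{\psi(1/\zeta):\zeta\in I\}$. Quasisymmetry and Koebe's distortion theorem give
\begin{equation}
\diam\gamma_I\asymp|I|\,|\psi'(1/z_I)|,
\label{eq-diam}
\end{equation}
with constants depending on $\psi$.

\begin{proof}[Proof of Theorem \ref{thm-curve}]
By \eqref{eq-Grunsky}, $\log\psi'(1/z)=\kappa f(z)$ for a contractive symbol $f$. The first assertion is thus Theorem \ref{thm-main}, with $\kappa t$ in place of $t$.

Now let $\kappa<1$. The number $p=(1-\kappa^2)^{-1/2}$ satisfies $\sqrt{1+\kappa^2p^2}=p$. By \eqref{eq-diam} and Lemma \ref{lem-discrete},
\[
\sum_{I\in\mathcal I_n}(\diam\gamma_I)^p\le C\,2^{-np}\sum_{I\in\mathcal I_n}\big|\e^{\kappa pf(z_I)}\big|\le C'
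\]
for all $n$. The arcs $\gamma_I$ cover $\gamma$, and their diameters tend uniformly to $0$. So $\gamma$ has finite $p$-dimensional measure.

If $\kappa_e<\kappa'<1$, the Grunsky matrix is the sum of a matrix with finitely many nonzero entries and a matrix of norm at most $\kappa'$. Then $\log\psi'(1/z)$ is the sum of a polynomial and $\kappa'$ times a contractive symbol. The same computation gives $\dim\gamma\le(1-\kappa'^2)^{-1/2}$, and we let $\kappa'\to\kappa_e$.
\end{proof}

\subsection{A lacunary example}

\begin{proof}[Proof of Proposition \ref{prop-example}]
Let $g(z)=\sum_{m\ge3}z^{16^m}$, which is a Bloch function. Define $\psi_\epsilon(\xi)=\xi+\Ordo(1/\xi)$ by
\[
\psi_\epsilon'(1/z)=\e^{\epsilon g(z)}.
\]
By Becker's univalence criterion \cite{Bec}, $\psi_\epsilon\in\Sigma$ for all small complex $\epsilon$. The Grunsky matrix $A_\epsilon$ is then a contraction whose entries are holomorphic in $\epsilon$, and $A_0=0$. Cauchy's estimates give $\|A_\epsilon-\epsilon\dot A\|=\Ordo(|\epsilon|^2)$. Differentiating \eqref{eq-Grunsky}, we find that $\dot A$ has the entries $\sqrt{jk}/(j+k-1)$ when $j+k=16^m$ with $m\ge3$, and zeros elsewhere.

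To bound $\|\dot A\|$, we use the weight
\[
w(x)=\tfrac52x\quad\text{for }0<x<\tfrac1{16},\qquad
w(x)=\tfrac7{12}-\tfrac16x\quad\text{for }\tfrac1{16}\le x<1.
\]
It satisfies $w(x)w(1-x)\ge x(1-x)$. Indeed, the product is at least $\frac{25}{24}x$ when $x<\frac1{16}$, and it equals $\frac{35}{144}+\frac1{36}x(1-x)$ when both $x$ and $1-x$ are at least $\frac1{16}$. Also, $\sum_{i\ge0}w(16^{-i}x)=\frac7{12}$ for $\frac1{16}\le x<1$. For unit vectors $x,y\in\ell^2$, it follows that
\[
\sum_m\sum_{j+k=16^m}\frac{\sqrt{jk}}{j+k}|x_j||y_k|
\le\frac12\sum_m\sum_{j+k=16^m}\Big(w\big(\tfrac j{16^m}\big)|x_j|^2+w\big(\tfrac k{16^m}\big)|y_k|^2\Big)\le\frac7{12}.
\]
Hence $\|\dot A\|\le\frac{4096}{4095}\cdot\frac7{12}<0.584$. So $0<\kappa(\psi_\epsilon)\le0.584\,\epsilon$ for small $\epsilon>0$.

To bound the dimension from below, let $\mu$ be the Riesz product $\prod_{m\ge0}(1+\epsilon\cos16^m\theta)\,\diff s$. This is the Gibbs measure of the normalized potential $\log\frac{1+\epsilon\cos\theta}{16}$ for the map $\zeta\mapsto\zeta^{16}$; see \cite{Bow}. In particular it is invariant and ergodic, and for $\e^{\imag\theta}\in I\in\mathcal I_{4n}$,
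\[
\log\mu(I)=-n\log16+\sum_{m<n}\log(1+\epsilon\cos16^m\theta)+\Ordo(1).
\]
By \eqref{eq-diam}, applied to $\psi_\epsilon$,
\[
\log\diam\gamma_I=-n\log16+\epsilon\sum_{m<n}\cos16^m\theta+\Ordo(1).
\]
Since $\int\cos\theta\,\diff\mu=\epsilon/2$ and $\int\cos2\theta\,\diff\mu=0$, we have $\int\log(1+\epsilon\cos\theta)\,\diff\mu=\epsilon^2/4+\Ordo(\epsilon^3)$. The ergodic theorem shows that at $\mu$-almost every point,
\[
\frac{\log\mu(I)}{\log\diam\gamma_I}\longrightarrow
\frac{\log16-\epsilon^2/4+\Ordo(\epsilon^3)}{\log16-\epsilon^2/2}
=1+\frac{\epsilon^2}{4\log16}+\Ordo(\epsilon^3).
\]
By quasisymmetry, a disk of radius $\diam\gamma_I$ centered on $\gamma_I$ meets only the images of boundedly many arcs of $\mathcal I_{4n}$ near $I$. These arcs have $\mu$-measure comparable to $\mu(I)$. So the limit is the local dimension of the image of $\mu$ on the curve, and it bounds $\dim\psi_\epsilon(\Te)$ from below. Since
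\[
\frac1{4\log16\cdot0.584^2}>0.264,
\]
the proposition follows.
\end{proof}

\section{Distortion of dimension by circle homeomorphisms}

\subsection{The symbol of a composition operator}
In this section we regard $\ell^2$ as a real Hilbert space with inner product $\re\langle\cdot,\cdot\rangle$, and adjoints are taken in that sense. Let $J$ be multiplication by $\imag$. The harmonic function $U_x(z)=\re\langle v(z),x\rangle$ has Dirichlet integral $\int_\D|\nabla U_x|^2\diff A=\|x\|^2$. This identifies $\ell^2$ with the real functions of finite energy on $\Te$, modulo constants.

Let $\eta$ and $K$ be as in Theorem \ref{thm-homeo}. We may assume that $K>1$, and we put $\rho=\log K$. Composition with $\eta$ becomes an invertible real-linear operator $\Cop$ on $\ell^2$, with $\|\Cop\|^2\le K$. It preserves the symplectic form $\int u_1\,\diff u_2$ \cite{NS}, which means that $\Cop^*J\Cop=J$. In particular $\|\Cop^{-1}\|=\|\Cop\|$, so $\eta^{-1}$ satisfies the hypothesis with the same $K$.

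\begin{lem}
\label{lem-homeo}
There is a contractive symbol $f$ such that for all $I\in\mathcal I_n$,
\[
\log\frac1{|\eta(I)|}\le\cosh\rho\,\log\frac1{|I|}+\sinh\rho\,\re f(z_I)+\Ordo(\sqrt n),
\]
with an implied constant depending on $\eta$.
\end{lem}

\begin{proof}
Let $F$ be a quasiconformal self-map of $\D$ with boundary values $\eta$ and $F(0)=0$. We first show that
\begin{equation}
\|v(F(z))-\Cop^*v(z)\|=\Ordo(1),\qquad z\in\D.
\label{eq-close}
\end{equation}
Let $x$ be a finitely supported unit vector, and let $\tilde U$ be the harmonic extension of $U_x\circ\eta$. The function $H=U_x\circ F-\tilde U$ vanishes on $\Te$, and its Dirichlet integral is bounded independently of $x$. By Hardy's inequality, $\int_\D H^2(1-|z|^2)^{-2}\diff A=\Ordo(1)$. So every hyperbolic disk of radius $1$ contains a point where $H=\Ordo(1)$. Harmonic functions with bounded Dirichlet integrals are uniformly Lipschitz in the hyperbolic metric, and $F$ is uniformly continuous in that metric. Hence $H=\Ordo(1)$ throughout $\D$. Since
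\[
\re\langle v(F(z))-\Cop^*v(z),x\rangle=H(z)-H(0),
\]
we obtain \eqref{eq-close}. By quasisymmetry, $1-|F(z_I)|\asymp|\eta(I)|$, and therefore
\begin{equation}
\log\frac1{|\eta(I)|}=\|v(F(z_I))\|^2+\Ordo(1)=\|\Cop^*v(z_I)\|^2+\Ordo(\sqrt n).
\label{eq-length}
\end{equation}

The positive operator $Q=\Cop\Cop^*$ satisfies $QJQ=J$, that is, $JQJ^{-1}=Q^{-1}$. So $Y=\log Q$ anticommutes with $J$, and $\|Y\|\le\rho$. The operator $\sinh Y$ is then conjugate-linear. Thus
\[
\bform(x,y):=\frac{\langle x,(\sinh Y)y\rangle}{\sinh\rho}
\]
is a complex bilinear form of norm at most $1$. Let $f$ be its symbol. As $Q=\cosh Y+\sinh Y$,
\[
\|\Cop^*v(z)\|^2=\re\langle v(z),Qv(z)\rangle\le\cosh\rho\,L(|z|)+\sinh\rho\,\re f(z).
\]
Together with \eqref{eq-length}, this proves the lemma.
\end{proof}

\subsection{The distortion estimate}

\begin{proof}[Proof of Theorem \ref{thm-homeo}]
Write $\dim E=1/\cosh\tau$ with $\tau\ge0$, and fix $\tau'>\tau$. Let $f$ be as in Lemma \ref{lem-homeo}, and let $E'$ be the set of $\zeta\in E$ with
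\[
\limsup_{r\to1^-}\frac{|f(r\zeta)|}{L(r)}<\tanh\tau'.
\]
By Corollary \ref{cor-Makarov}(c), $\dim(E\setminus E')\le1/\cosh\tau'<\dim E$. Hence $\dim E'=\dim E$. Put
\[
b=\cosh\rho+\sinh\rho\tanh\tau'=\frac{\cosh(\tau'+\rho)}{\cosh\tau'}.
\]
If $\zeta\in E'$, then Lemma \ref{lem-homeo} and \eqref{eq-osc} show that $|\eta(I)|\ge|I|^b$ for all sufficiently small dyadic arcs $I$ containing $\zeta$. By quasisymmetry, there is $c_\zeta>0$ such that
\[
|\eta(\xi)-\eta(\zeta)|\ge c_\zeta|\xi-\zeta|^b,\qquad\xi\in\Te.
\]
So $\eta(E')$ is a countable union of sets on which $\eta^{-1}$ is H\"older continuous with exponent $1/b$. It follows that $\dim\eta(E)\ge(\dim E)/b$. Letting $\tau'\to\tau$, we get
\[
\dim\eta(E)\ge\frac1{\cosh(\tau+\rho)}.
\]
This is one half of the asserted inequality. The other half follows when we apply it to $\eta^{-1}$ and $\eta(E)$.
\end{proof}

\end{document}
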